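\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{\textbf{\large Polyhedral realizations for crystal bases\\ of extremal weight modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetrizable Kac--Moody algebra $\g$ and an arbitrary integral weight $\lambda$, let $B(\lambda)$ be the crystal base of the extremal weight module $V(\lambda)$. A two-sided sequence of indices gives an embedding of $B(\lambda)$ into a lattice of integer sequences. We prove that the image is always the set of integer points of a convex set, and we give defining inequalities for every $\g$, every $\lambda$ and every sequence. They are read off from polynomials built from the fundamental modules of the Langlands dual algebra. For all weights of finite and affine types, level zero included, we also give inequalities in closed form. As an application, we obtain a polyhedral rule for the extremal elements in the tensor product of a highest weight crystal and a lowest weight crystal.
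\end{abstract}

\section{Introduction}

Crystal bases turn questions on representations of a quantum group $U_q(\g)$ into combinatorics, provided that one has a concrete model of the crystal. Kashiwara \cite{K2} attached to every integral weight $\lambda$ an extremal weight module $V(\lambda)$ with a crystal base $B(\lambda)$. For dominant $\lambda$ it is the irreducible highest weight module. If neither $\lambda$ nor $-\lambda$ is in the Tits cone, it is neither a highest nor a lowest weight module. In affine types this happens at level zero, where the structure of $B(\lambda)$ was determined in \cite{BN,K3} and a path model was given in \cite{INS}. Much less is known in indefinite types.

Nakashima and Zelevinsky \cite{NZ,N1} proposed to realize $B(\infty)$ and the highest weight crystals as the integer solutions of linear inequalities, in coordinates in which the Kashiwara operators are explicit. The coordinates depend on a sequence $\iota$ of indices, and their procedure for finding the inequalities requires a positivity assumption. In finite types, Berenstein and Zelevinsky \cite{BZ} described the cone for $B(\infty)$ by trails in fundamental modules of the Langlands dual algebra $\g^L$; see also \cite{L} and, for Kac--Moody algebras, \cite{J}. For classical affine types, adapted sequences and dominant weights, Kanakubo \cite{Ka} expressed the inequalities by Young walls. That paper suggests that fundamental modules of $\g^L$ should govern the inequalities in greater generality.

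The same problem for a non-dominant weight was taken up by Hoshino and Nakashima \cite{HN}. They introduced the two-sided embedding $\Psi^{(\lambda)}_\iota$ used below and described the component of the generating vector for certain weights in types $A_n$ and $A^{(1)}_1$. Hiasa \cite{Hi} gave a polyhedral realization of $B(\lambda)$ in hyperbolic types of rank $2$. To our knowledge, it was not known in general whether the image of $B(\lambda)$ can be defined by linear inequalities at all. The difficulty is that $B(\lambda)$ is defined by infinitely many nested piecewise linear conditions, in which raising and lowering operators are mixed.

We solve this problem for every symmetrizable $\g$, every $\lambda$ and every $\iota$, with no positivity or adaptedness assumption. There are three main results.

(I) The set $\Psi^{(\lambda)}_\iota(B(\lambda))$ consists of the integer solutions of a system of linear inequalities, which are given by the monomials of explicit Laurent polynomials (Theorem \ref{main1}).

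(II) If $\pm\lambda$ is in the Tits cone, or if $\g$ is affine and $\lambda$ has level zero, one can use instead a system in closed form, indexed by trails (Theorem \ref{main2}). This covers all weights of all finite and affine types.

(III) The extremal elements of given weight in $B(\Lambda)\otimes B(-\Lambda')$ correspond to the integer points of an explicit convex set (Theorem \ref{main3}).

In (I), each half of $\iota$ gives one vector in each fundamental module of $\g^L$. The polynomials arise by contracting these vectors repeatedly, with one contraction for each simple reflection applied to $\lambda$. The inequalities are linear in $\lambda$ as long as the signs of $\lambda$ on the real coroots are fixed. Hence the realizations can be added (Corollary \ref{add}). In (II), the trails at level zero lie in finite dimensional modules of $\g^L$. The proof uses (I) and an estimate for the eigenvalues of a loop group element over a valued field. Our systems are not irredundant, and for the remaining weights of indefinite types we have only the recursive description (I).

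Several tools are borrowed. Lifts of Kashiwara operators to subtraction-free maps come from geometric crystals \cite{BK,N2}, and Lemma \ref{shift} is a discrete Pitman transform \cite{BBO}. The relation between $*$ and the twist map in Proposition \ref{twist} follows \cite{BFZ,BZ}. Proposition \ref{binf} is a Kac--Moody form of the description in \cite{BZ}; we prove it because we need it for arbitrary sequences. The contraction is a discrete analogue of the Wronskian procedure of \cite{MV}. For dominant weights of finite type, (II) is closely related to the containment criterion for Mirkovi\'c--Vilonen polytopes \cite{An,BG,Kam}.

Section 2 recalls the crystals and their embeddings. Section 3 defines the trails and the polynomials, and Section 4 states the theorems. In Section 5 we lift the operators $\te_i^{\max}$ and $\tf_i^{\max}$. The proofs are completed in Section 6.

\section{Crystals and their embeddings}

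\subsection{Notation}

Let $\g$ be a symmetrizable Kac--Moody algebra with finite index set $I$, weight lattice $P$, dominant weights $P^+$ and Weyl group $W$. The simple roots $\alpha_i\in P$ are linearly independent, and so are the simple coroots $h_i\in\mathfrak h:=\mathrm{Hom}(P,\QQ)$. We put $a_{ij}=\lan h_i,\alpha_j\ran$. Tensor products of crystals follow \cite{K1}, and $\te_i^{\max}b=\te_i^{\varepsilon_i(b)}b$, $\tf_i^{\max}b=\tf_i^{\varphi_i(b)}b$.

We fix a sequence
\[
\iota=(\dots,i_2,i_1\,;\,i_{-1},i_{-2},\dots)
\]
such that every index occurs infinitely often in each of $\iota^+=(i_k)_{k\ge1}$ and $\iota^-=(i_{-k})_{k\ge1}$. Positions are nonzero integers, and larger positions stand to the left. The left neighbour of $k$ is denoted by $k^+$.

\subsection{Embeddings of $B(\infty)$}

Let $\ZZ^\infty$ be the set of finitely supported integer sequences $x=(x_k)_{k\ge1}$, and put
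\[
\sigma_k^{\pm}(x)=x_k+\sum_{l>k}a_{i_{\pm k},i_{\pm l}}\,x_l .
\]
The sequence $\iota^+$ makes $\ZZ^\infty$ a crystal with $\wt x=-\sum x_k\alpha_{i_k}$ and $\varepsilon_i(x)=\max\{\sigma^+_k(x)\mid i_k=i\}$. The operator $\te_i$ lowers $x_k$ by one at the leftmost position attaining this maximum, and gives $0$ if there is no leftmost one. The operator $\tf_i$ raises $x_k$ by one at the rightmost such position. The same applies to $\iota^-$.

\begin{thm}[\cite{K1,NZ}]\label{emb}
There is a strict embedding $\Psi_{\iota^+}:B(\infty)\hookrightarrow\ZZ^\infty$ sending the highest weight element to the zero sequence. If $*$ is Kashiwara's involution, the $k$-th coordinate of $\Psi_{\iota^+}(b^*)$ is $\varepsilon_{i_k}(\te^{\max}_{i_{k-1}}\cdots\te^{\max}_{i_1}b)$.
\end{thm}

\subsection{Extremal weight crystals}

We recall the following from \cite{K2}. The crystal of the modified quantum group is
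\[
\tilde B=\bigsqcup_{\lambda\in P}B(\infty)\otimes T_\lambda\otimes B(-\infty).
\]
On $\tilde B$, the numbers $\varepsilon_i,\varphi_i\ge0$ are the distances to the ends of the $i$-string. The crystal $B(-\infty)$ has an arrow-reversing bijection $b\mapsto b^\vee$ to $B(\infty)$, which commutes with $*$. The involution $*$ of $\tilde B$ is
\[
(b_1\otimes t_\lambda\otimes b_2)^*=b_1^*\otimes t_{-\lambda-\wt b_1-\wt b_2}\otimes b_2^* ,
\]
and this element has weight $-\lambda$.

For $c\in\tilde B$, put $S_ic=\te_i^{\max}c$ if $\varphi_i(c)=0$, and $S_ic=\tf_i^{\max}c$ if $\varepsilon_i(c)=0$. We leave $S_ic$ undefined otherwise. Then $\wt S_ic=s_i\wt c$. The element $c$ is \emph{extremal} if $S_{k_L}\cdots S_{k_1}c$ is defined for every word $(k_1,\dots,k_L)$.

\begin{thm}[{\cite[\S8]{K2}}]
The crystal base of $V(\lambda)$ is the subcrystal
\[
B(\lambda)=\{b\in B(\infty)\otimes T_\lambda\otimes B(-\infty)\mid b^*\text{ is extremal}\}.
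\]
It contains $u_\infty\otimes t_\lambda\otimes u_{-\infty}$.
\end{thm}

\subsection{Embeddings of $B(\lambda)$}

Let $\ZZ_\iota[\lambda]$ be the set of finitely supported integer sequences $x=(x_k)_{k\ne0}$. We write $x^+=(x_k)_{k\ge1}$ and $x^-=(-x_{-k})_{k\ge1}$, and put
\[
\wt x=\lambda-\sum_kx_k\alpha_{i_k},\qquad
\sigma_k(x)=x_k+\sum_{l>k}a_{i_k,i_l}x_l-
\begin{cases}0&(k>0),\\ \lan h_{i_k},\lambda\ran&(k<0).\end{cases}
\]
For $k\ge1$ we have
\begin{equation}\label{sig}
\sigma_k(x)=\sigma^+_k(x^+),\qquad \sigma_{-k}(x)=\sigma^-_k(x^-)-\lan h_{i_{-k}},\wt x\ran .
\end{equation}
The rule of Section 2.2, with $\sigma_k$ in place of $\sigma_k^+$, makes $\ZZ_\iota[\lambda]$ a crystal; now $\tf_ix=0$ if there is no rightmost maximum. Following \cite{HN}, the tensor product of the embeddings for $\iota^+$ and $\iota^-$ is a strict embedding
\[
\Psi^{(\lambda)}_\iota:B(\infty)\otimes T_\lambda\otimes B(-\infty)\hookrightarrow\ZZ_\iota[\lambda].
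\]
It sends $b_1\otimes t_\lambda\otimes b_2$ to the sequence with $x^+=\Psi_{\iota^+}(b_1)$ and $x^-=\Psi_{\iota^-}(b_2^\vee)$. We identify elements of $\tilde B$ with their images. The set to be described is
\[
\Sigma_\iota[\lambda]:=\Psi^{(\lambda)}_\iota(B(\lambda)).
\]

\section{Trails and generating polynomials}

\subsection{Modules of the Langlands dual algebra}

Let $\g^L$ be the derived Kac--Moody algebra over $\mathbb C$ with Chevalley generators $E_i,F_i,H_i$ and $[H_i,E_j]=a_{ji}E_j$. Its roots are the coroots of $\g$. Thus $F_i$ lowers weights by $h_i$, and $H_i$ acts on vectors of weight $\zeta$ by $\lan\zeta,\alpha_i\ran$. On integrable modules we have the operators
\[
\be_i(a)=\exp(aE_i),\qquad \bff_i(a)=\exp(aF_i),\qquad a^{H_i}.
\]
For a module $V$, let $V^\omega$ be the module obtained by exchanging $E_i$ with $F_i$ and negating the weights.

Choose $\Lambda_j^\vee\in\mathfrak h$ with $\lan\Lambda^\vee_j,\alpha_i\ran=\delta_{ij}$. Let $V_j$ be the irreducible module with highest weight $\Lambda_j^\vee$ and highest weight vector $v_j$. Let $\xi_j\in V_j^*$ be the coefficient of $v_j$.

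Suppose that $\g$ is affine, with canonical central element $K$. Then $\g^L$ modulo its centre is the loop algebra of a finite dimensional simple Lie algebra $\bar\g$, possibly twisted by a diagram automorphism \cite[Chapters 7, 8]{Kac}. Evaluation at $1$ maps the subalgebra generated by the $F_i$ onto $\bar\g$, and likewise for the $E_i$. We call the pull-backs of the fundamental modules of $\bar\g$ the \emph{evaluation modules}. Their weights lie in $(\bigoplus_i\QQ h_i)/\QQ K$, so they can be paired with weights of level zero.

\begin{defn}\label{fam}
We define a finite family $\mathcal V_\lambda$ of modules in three cases. If several cases apply, any one may be chosen.
\begin{enumerate}
\item[(a)] If $\lambda\in WP^+$, then $\mathcal V_\lambda=\{V_j\mid j\in I\}$.
\item[(b)] If $-\lambda\in WP^+$, then $\mathcal V_\lambda=\{V_j^\omega\mid j\in I\}$.
\item[(c)] If $\g$ is affine and $\lan K,\lambda\ran=0$, then $\mathcal V_\lambda$ consists of the evaluation modules.
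\end{enumerate}
For $V\in\mathcal V_\lambda$, let $M_V(\lambda)$ be the maximum of $\lan\zeta,\lambda\ran$ over the weights $\zeta$ of $V$.
\end{defn}

An element of $W$ moves $\lambda$ into the dominant chamber in case (a), the antidominant chamber in case (b), and the dominant chamber of the finite Weyl group in case (c). There the maxima are attained at the highest weights, or at the lowest weights in case (b). No real root is orthogonal to all of these weights. So $M_V(\lambda)$ is finite and $W$-invariant, and we have:
\begin{equation}\label{sep}
\begin{gathered}
\text{for }\lambda'\in W\lambda\text{ and }i\in I,\text{ some }V\in\mathcal V_\lambda\text{ has a weight }\zeta\\
\text{with }\lan\zeta,\lambda'\ran=M_V(\lambda)\text{ and }\lan\zeta,\alpha_i\ran\ne0 .
\end{gathered}
\end{equation}

\subsection{Trails}

The following is a two-sided version of the notion in \cite{BZ}.

\begin{defn}
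A \emph{trail} in $V$ is a pair $\pi=(\zeta,(c_k)_{k\ne0})$ of a weight of $V$ and a finitely supported sequence of nonnegative integers such that
\[
\cdots F_{i_2}^{c_2}F_{i_1}^{c_1}F_{i_{-1}}^{c_{-1}}F_{i_{-2}}^{c_{-2}}\cdots V_\zeta\ne0 .
\]
We put $\zeta_k(\pi)=\zeta-\sum_{l<k}c_lh_{i_l}$ and $d_k(\pi)=\lan\zeta_k(\pi),\alpha_{i_k}\ran-c_k$.
\end{defn}

Substituting the definition of $\sigma_k$ gives
\begin{equation}\label{trailform}
\sum_kc_k\sigma_k(x)+\lan\zeta,\wt x\ran=\lan\zeta_1(\pi),\lambda\ran-\sum_kd_k(\pi)x_k .
\end{equation}

\subsection{Generating polynomials}

The vector $v_i\wedge F_iv_i$ spans the top weight space of $\bigwedge^2V_i$. The element $H_j$ acts on it by $-a_{ij}$ for $j\ne i$, and $H_i$ acts by $0$. By complete reducibility we can project onto the submodule that it generates. This gives a homomorphism
\[
\rho_i:\textstyle\bigwedge^2V_i\longrightarrow\bigotimes_{j\ne i}V_j^{\otimes(-a_{ij})},\qquad
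v_i\wedge F_iv_i\longmapsto\bigotimes_{j\ne i}v_j^{\otimes(-a_{ij})}.
\]
For a family $\eta=(\eta_j)_{j\in I}$ of linear forms on the $V_j$, define a skew form on $V_i$ by
\[
\Omega_i^\eta(u,u')=\Big(\bigotimes_{j\ne i}\eta_j^{\otimes(-a_{ij})}\Big)\big(\rho_i(u\wedge u')\big).
\]

Take variables $X_k^\pm,Y_k^\pm$ $(k\ge1)$ and invertible variables $Z_j^\pm,Q_j$ $(j\in I)$. For $h=\sum n_jh_j$ write $Q^h=\prod Q_j^{n_j}$. Fix $N\ge1$ and put
\[
w_j^\pm=\prod_{l\in I}(Z^\pm_l)^{-H_l}\cdot
\be_{i_{\pm1}}(X^\pm_1)\cdots\be_{i_{\pm N}}(X^\pm_N)\,
\bff_{i_{\pm1}}(Y^\pm_1)\cdots\bff_{i_{\pm N}}(Y^\pm_N)\,v_j .
\]
Let $u_j^+$ be obtained from $w_j^+$ by multiplying its component of weight $\Lambda_j^\vee-h$ by $(-1)^{\mathrm{ht}(h)}$. Let $u_j^-$ be obtained from $w_j^-$ by multiplying that component by $Q^h$.

A \emph{signed word} is a sequence $\mathbf k=((k_1,\kappa_1),\dots,(k_L,\kappa_L))$ in $I\times\{+,-\}$ with $L\ge1$. Put
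\[
\gamma_r=s_{k_1}\cdots s_{k_{r-1}}h_{k_r},\qquad \beta_r=\sum_{r'<r,\ k_{r'}=k_r}\gamma_{r'} .
\]
We call $\mathbf k$ \emph{$\lambda$-admissible} if $\kappa_r\lan\gamma_r,\lambda\ran\ge0$ for all $r$. Every word has a $\lambda$-admissible choice of signs.

\begin{defn}\label{theta}
Start from $\eta=(\xi_j)_{j\in I}$. For $r=1,\dots,L-1$ in turn, put $i=k_r$ and replace $\eta_i$ by
\begin{equation}\label{rec}
\begin{cases}
\eta_i+\Omega^\eta_i(u_i^+,\,\cdot\,)&\text{if }\kappa_r=+,\\
Q^{\gamma_r}\eta_i+Q^{-\beta_r}\,\Omega^\eta_i(\,\cdot\,,u_i^-)&\text{if }\kappa_r=-.
\end{cases}
\end{equation}
With the resulting family $\eta$ and $i=k_L$, set
\[
\Theta_{\mathbf k,N}=
\begin{cases}
Q^{-\beta_L-\gamma_L}\,\Omega_i^\eta(u_i^+,u_i^-)&\text{if }\kappa_L=+,\\
Q^{-\beta_L}\,\Omega_i^\eta(u_i^+,u_i^-)&\text{if }\kappa_L=-.
\end{cases}
\]
\end{defn}

No division occurs, so $\Theta_{\mathbf k,N}$ is a Laurent polynomial. It does not depend on $\lambda$. Setting $X^\pm_{N+1}=Y^\pm_{N+1}=0$ shows that
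\begin{equation}\label{nest}
\text{every monomial of }\Theta_{\mathbf k,N}\text{ is a monomial of }\Theta_{\mathbf k,N+1}.
\end{equation}

We attach to each variable a linear function of $(x,\lambda)$:
\begin{equation}\label{degs}
X_k^\pm\mapsto\sigma^\pm_k(x^\pm),\qquad Y_k^\pm\mapsto0,\qquad
Z_j^\pm\mapsto\sum_{k\ge1,\ i_{\pm k}=j}x^\pm_k,\qquad Q_j\mapsto\lan h_j,\lambda\ran .
\end{equation}
For a monomial $M$, let $\ell_M(x,\lambda)$ be the sum of these functions weighted by the exponents of $M$.

\section{Expression of inequalities}

\subsection{Descriptions for $B(\infty)$}

\begin{prop}\label{binf}
A sequence $x\in\ZZ^\infty$ lies in ${\rm Im}(\Psi_{\iota^+})$ if and only if $\sum_{k\ge r}d_k(\pi)x_k\ge0$ for all $r\ge1$, all $j\in I$ and all trails $\pi=(\Lambda_j^\vee,(c_k))$ in $V_j$ with $c_k=0$ for $k<r$.
\end{prop}

Exchanging the two halves of $\iota$ gives the inequalities for ${\rm Im}(\Psi_{\iota^-})$. Thus
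\[
\Sigma_\iota:=\{x\mid x^+\in{\rm Im}(\Psi_{\iota^+}),\ x^-\in{\rm Im}(\Psi_{\iota^-})\}
\]
is the set of integer points of an explicit convex cone.

\subsection{Descriptions for arbitrary weights}

\begin{thm}\label{main1}
For every symmetrizable $\g$, every $\lambda\in P$ and every $\iota$,
\[
\Sigma_\iota[\lambda]=\left\{x\in\Sigma_\iota\ \middle|\
\begin{array}{l}\ell_M(x,\lambda)\le0\text{ for every monomial }M\text{ of }\Theta_{\mathbf k,N},\\
\text{for all $\lambda$-admissible }\mathbf k\text{ and all }N\ge1\end{array}\right\}.
\]
It suffices to use one $\lambda$-admissible choice of signs for each word.
\end{thm}

\begin{cor}\label{add}
\begin{enumerate}
\item[$(1)$] For an integer sequence $x$ and $m\ge1$, we have $x\in\Sigma_\iota[\lambda]$ if and only if $mx\in\Sigma_\iota[m\lambda]$.
\item[$(2)$] If $\lan\gamma,\lambda\ran\lan\gamma,\mu\ran\ge0$ for all real coroots $\gamma$, then $\Sigma_\iota[\lambda]+\Sigma_\iota[\mu]\subset\Sigma_\iota[\lambda+\mu]$.
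\end{enumerate}
\end{cor}

\begin{ex}
For a word of length one with letter $i$,
\[
\Omega_i^\xi(u_i^+,u_i^-)=\xi_i(E_iw_i^+)\,\xi_i(w_i^-)+Q_i\,\xi_i(w_i^+)\,\xi_i(E_iw_i^-).
\]
On $\Sigma_\iota$, the resulting inequalities are equivalent to
\[
\varepsilon_i(b_1^*)\le\max(\lan h_i,\lambda\ran,0),\qquad \varphi_i(b_2^*)\le\max(-\lan h_i,\lambda\ran,0).
\]
For dominant $\lambda$ they force $x^-=0$ and give the usual realization of the highest weight crystal. For other weights, longer words give conditions that couple $x^+$ and $x^-$.
\end{ex}

\subsection{Closed forms}

\begin{thm}\label{main2}
Let $\lambda$ be as in Definition \ref{fam}; this is automatic if $\g$ is of finite or affine type. For every $\iota$,
\[
\Sigma_\iota[\lambda]=\Big\{x\in\Sigma_\iota\ \Big|\ \sum_kd_k(\pi)x_k+M_V(\lambda)-\lan\zeta_1(\pi),\lambda\ran\ge0
\text{ for all }V\in\mathcal V_\lambda\text{ and trails }\pi\text{ in }V\Big\}.
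\]
\end{thm}

\begin{ex}
Let $\g$ be of type $A^{(1)}_{n-1}$ and let $\lambda$ have level zero. The evaluation modules have bases indexed by the nonempty proper subsets $J\subset\ZZ/n\ZZ$. A trail carries such a subset through $\iota$ from right to left. At a position $k$ with $i_k\in J$ and $i_k+1\notin J$, it may replace $i_k$ by $i_k+1$. The coefficient $d_k$ is $0$ if it does so and $1$ if it does not. If $i_k\notin J$ and $i_k+1\in J$, then $d_k=-1$. In the remaining cases $d_k=0$.

Take $n=2$, $\lan h_1,\lambda\ran=m=-\lan h_2,\lambda\ran>0$ and $\iota=(\dots,2,1\,;2,1,\dots)$. The positions at which a trail does not move come in adjacent pairs. A pair $(k,k^+)$ contributes $x_k-x_{k^+}$, and the pair $(-1,1)$ also contributes the constant $m$. The resulting inequalities imply those of $\Sigma_\iota$, and $\Sigma_\iota[\lambda]$ is given by
\[
\cdots\le x_2\le x_1\le m+x_{-1}\le m+x_{-2}\le\cdots .
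\]
\end{ex}

\subsection{Extremal elements in tensor products}

\begin{thm}\label{main3}
Let $\Lambda,\Lambda'\in P^+$ and $\nu\in P$. The extremal elements of weight $\nu$ in $B(\Lambda)\otimes B(-\Lambda')$ are in bijection with the $x\in\Sigma_\iota[-\nu]$ such that
\[
\wt x=\Lambda'-\Lambda,\qquad \sigma_k^+(x^+)\le\lan h_{i_k},\Lambda\ran,\qquad \sigma_k^-(x^-)\le\lan h_{i_{-k}},\Lambda'\ran\qquad(k\ge1).
\]
\end{thm}

By Theorem \ref{main1}, these are the integer points of a convex set. For dominant $\nu$ in finite type, their number is the multiplicity of $V(\nu)$ in $V(\Lambda)\otimes V(-\Lambda')$.

\section{Action of $\te_i^{\max}$ and $\tf_i^{\max}$}

\subsection{Lifts}

For two sequences $x,x'$, put $\delta_j(k)=\sum_{l\ge k,\ i_l=j}(x_l-x'_l)$. With $i=i_k$, the definition of $\sigma_k$ gives
\begin{equation}\label{sigshift}
\sigma_k(x')=\sigma_k(x)-\delta_i(k)-\delta_i(k^+)-\sum_{j\ne i}a_{ij}\delta_j(k).
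\end{equation}

\begin{lem}\label{shift}
Let $x\in\ZZ_\iota[\lambda]$.
\begin{enumerate}
\item[$(1)$] If $x'=\te_i^{\max}x$, then $\delta_i(k)=\max\{\sigma_l(x)\mid l\ge k,\ i_l=i\}$. This also holds in $\ZZ^\infty$.
\item[$(2)$] If $x'=\tf_i^{\max}x$, then $\delta_i(k)=\max\{\sigma_l(x)\mid l<k,\ i_l=i\}-\varepsilon_i(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $x$ as the tensor product of its parts in positions $\ge k$ and $<k$. By the tensor product rule, $\te_i^{\max}$ acts on the left factor as $\te_i^{\max}$. The value of $\varepsilon_i$ on that factor is the maximum in (1). Likewise $\tf_i^{\max}$ acts on the right factor as $\tf_i^{\max}$. The value of $\varphi_i$ there is the maximum in (2) plus $\lan h_i,\wt x\ran$. The rest of the $\varphi_i(x)$ operators act on the left factor, which gives (2).
\end{proof}

Let $\KK$ be the field of complex Puiseux series in $T^{-1}$, with degree function $\deg$, and let $\mathcal O=\{a\in\KK\mid\deg a\le0\}$. We call a series \emph{positive} if its leading coefficient is a positive real number. Sums, products and quotients of positive series are positive, and $\deg$ turns these operations into $\max$, $+$ and $-$.

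Suppose that we substitute series of prescribed degrees into a Laurent polynomial. The degree of the result is at most the largest degree of its monomials. Equality holds if the leading coefficients are generic positive numbers.

A \emph{torus element} is a homomorphism $\zeta\mapsto t^\zeta$ from $\mathfrak h$ to the positive series. It acts on vectors of weight $\zeta$ by $t^\zeta$. It has \emph{degree} $\nu$ if $\deg t^\zeta=\lan\zeta,\nu\ran$ for all $\zeta$. When evaluation modules are used, we require $t^K=1$.

\begin{defn}
Let $x\in\ZZ_\iota[\lambda]$ be supported in $[-N,N]$. A \emph{lift} of $x$ of size $N$ is a product
\[
g=\bff_{i_N}(p_N)\cdots\bff_{i_1}(p_1)\,\bff_{i_{-1}}(p_{-1})\cdots\bff_{i_{-N}}(p_{-N})\,t,
\]
where $p_k$ is positive of degree $\sigma_k(x)$ and $t$ is a torus element of degree $\wt x$. Lifts of $x\in\ZZ^\infty$ are defined in the same way, with positive positions only.

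We say that $N$ is \emph{wide} for $x$ if $x$ is supported in some $[-N_0,N_0]$ and every index occurs both among $i_{N_0+1},\dots,i_N$ and among $i_{-N_0-1},\dots,i_{-N}$.
\end{defn}

One can increase the size of a lift by multiplying it on the left and on the right by factors $\bff_j(a)$ with positive real $a$.

\begin{lem}\label{comm}
Let $g$ be as above, $i\in I$ and $a\in\KK$. Put $D_k=1+a\sum_{N\ge l\ge k,\ i_l=i}p_l$, and let $D$ be its value at the last position. If all $D_k$ are positive, then
\[
\be_i(a)\,g=g'\,\be_i(aD^{-1}t^{-h_i}),
\]
where $g'$ has the parameters
\[
p_k'=\begin{cases}p_k/(D_kD_{k^+})&(i_k=i),\\ p_kD_k^{-a_{i_k,i}}&(i_k\ne i),\end{cases}
\qquad t'=D^{H_i}t .
\]
\end{lem}

\begin{proof}
Move $\be_i(a)$ to the right. It commutes with $\bff_j(p)$ for $j\ne i$, and
\[
\be_i(a)\bff_i(p)=\bff_i\Big(\frac p{1+ap}\Big)(1+ap)^{H_i}\be_i\Big(\frac a{1+ap}\Big).
\]
Also $t\,\bff_j(p)=\bff_j(pt^{-h_j})\,t$ and $t\,\be_j(a)=\be_j(at^{h_j})\,t$. By induction, the factor being moved after position $k$ is $D_k^{H_i}\be_i(a/D_k)$, and the parameters left behind are the $p'_k$.
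\end{proof}

The relations used in this proof are preserved by two anti-automorphisms. The \emph{transpose} exchanges $\be_i$ with $\bff_i$ and fixes $t$. The \emph{reversal} fixes $\be_i$ and $\bff_i$ and inverts $t$. So both may be applied to the identities below.

\begin{prop}\label{moves}
Let $g$ be a lift of $x\in\ZZ_\iota[\lambda]$ whose size is wide for $x$.
\begin{enumerate}
\item[$(1)$] If $a$ is positive of degree $0$, then $\be_i(a)g=g'\be_i(R)$, where $g'$ is a lift of $\te_i^{\max}x$ and $R$ is positive of degree $-\varphi_i(x)$. This also holds for every lift of $x\in\ZZ^\infty$.
\item[$(2)$] There is $a\in\mathcal O$ such that $\be_i(a)g\be_i(1)$ is a lift of $\tf_i^{\max}x$.
\item[$(3)$] Suppose that $\varphi_i(x)=0<\varepsilon_i(x)$, and put $a=(t^{-h_i}-1)/\sum_{i_k=i}p_k$. Then $a$ is positive of degree $0$, and $\be_i(a)g\be_i(-a)$ is a lift of $S_ix$.
\end{enumerate}
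\end{prop}

\begin{proof}
In (1), $\deg D_k$ is the number $\delta_i(k)$ of Lemma \ref{shift}(1), and $\deg D=\varepsilon_i(x)$. Now compare Lemma \ref{comm} with (\ref{sigshift}).

In (2), take $a=-1/(t^{-h_i}+\sum_{i_l=i}p_l)$, which has degree $-\varepsilon_i(x)\le0$. Then
\[
D_k=\frac{t^{-h_i}+\sum_{l<k,\ i_l=i}p_l}{t^{-h_i}+\sum_{i_l=i}p_l}
\]
is positive, and its degree is the number $\delta_i(k)$ of Lemma \ref{shift}(2). Moreover $aD^{-1}t^{-h_i}=-1$.

In (3), both $t^{-h_i}$ and $\sum_{i_k=i}p_k$ have degree $\varepsilon_i(x)>0$. So (1) applies, with $D=t^{-h_i}$ and $R=a$.
\end{proof}

\begin{prop}\label{twist}
Let $b\in B(\infty)$, and suppose that $\Psi_{\iota^+}(b)$ and $y=\Psi_{\iota^+}(b^*)$ are supported in $[1,N]$. Let $g$ be a lift of $\Psi_{\iota^+}(b)$ of size $N$, and let $Y_1,\dots,Y_N$ be positive of degree $0$. Then
\[
\be_{i_N}(Y_N)\cdots\be_{i_1}(Y_1)\,g=g_0\,\be_{i_N}(R_N)\cdots\be_{i_1}(R_1),
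\]
where $g_0$ is a lift of the zero sequence and $R_k$ is positive of degree $\sigma_k^+(y)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{moves}(1) $N$ times. By Theorem \ref{emb}, the element $b'$ reached before the $k$-th step has $\varepsilon_{i_k}(b')=y_k$ and weight $-\sum_{l\ge k}y_l\alpha_{i_l}$. Hence $-\varphi_{i_k}(b')=\sigma_k^+(y)$. After $N$ steps we reach $u_\infty$.
\end{proof}

\subsection{The degree of $\Theta_{\mathbf k,N}$}

We call a family $\eta$ of $\KK$-valued linear forms a \emph{flag} if $\eta_j=\xi_j\circ G$ for all $j$, where $G$ is a product of operators $\be_i(a)$ and $\bff_i(a)$.

\begin{lem}\label{flag}
Let $\eta$ be a flag and $i\in I$.
\begin{enumerate}
\item[$(1)$] The function $\Omega_i^\eta(u,u')/(\eta_i(u)\eta_i(u'))$ has the form $\psi(u')-\psi(u)$ wherever it is defined.
\item[$(2)$] Replacing $\eta_i$ by a nonzero form $a\eta_i+\Omega_i^\eta(u,\,\cdot\,)$ gives a flag.
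\end{enumerate}
\end{lem}

\begin{proof}
We have $\Omega_i^\xi=\xi_i\wedge\xi_iE_i$, since both sides compute the coefficient of $v_i\wedge F_iv_i$. As $\rho_i$ is a homomorphism, $\Omega_i^\eta=\xi_iG\wedge\xi_iE_iG$. This gives (1), with $\psi(u)=\xi_i(E_iGu)/\eta_i(u)$.

The form in (2) is therefore a nonzero linear combination of $\xi_iG$ and $\xi_iE_iG$. The forms $\xi_i$ and $\xi_iE_i$ span a two-dimensional irreducible module of the group $SL_2(\KK)$ generated by $\be_i$ and $\bff_i$. So the new form is $\xi_iG'G$ for some $G'$ in this group. Finally, $\xi_jG'=\xi_j$ for $j\ne i$.
\end{proof}

The next proposition is the key to Theorem \ref{main1}.

\begin{prop}\label{key}
Let $x=\Psi_\iota^{(\lambda)}(b)\in\Sigma_\iota$, and let $\mathbf k$ be a $\lambda$-admissible signed word of length $L$. Suppose that $c_r=S_{k_r}\cdots S_{k_1}b^*$ is defined for $0\le r<L$. For all large $N$,
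\[
\max\{\ell_M(x,\lambda)\mid M\text{ is a monomial of }\Theta_{\mathbf k,N}\}=
\begin{cases}\varphi_{k_L}(c_{L-1})&\text{if }\kappa_L=+,\\ \varepsilon_{k_L}(c_{L-1})&\text{if }\kappa_L=-.\end{cases}
\]
\end{prop}

\begin{proof}
Take $N$ wide for $x,c_0,\dots,c_{L-1}$. Substitute for the variables positive series of degrees (\ref{degs}), with generic leading coefficients. The left side is then $\deg\Theta_{\mathbf k,N}$.

\emph{Step 1: the vectors $u_j^\pm$.}
The product $\bff_{i_{\pm N}}(X^\pm_N)\cdots\bff_{i_{\pm1}}(X^\pm_1)\prod_l(Z_l^\pm)^{-H_l}$ is a lift of $x^\pm$. Transposing Proposition \ref{twist} gives
\[
w_j^\pm=C_j^\pm\,\bff_{i_{\pm1}}(R_1^\pm)\cdots\bff_{i_{\pm N}}(R^\pm_N)\,v_j .
\]
Here $C_j^\pm$ is positive of degree $0$, and $R_k^\pm$ is positive of degree $\sigma_k^\pm(c_0^\pm)$. For $1\le k\le N$ put $p_k=R_k^+$ and $p_{-k}=Q_{i_{-k}}R_k^-$. Since $\wt c_0=-\lambda$, formula (\ref{sig}) shows that $\deg p_k=\sigma_k(c_0)$ for all positions $k$ in $[-N,N]$.

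Let $G_0=(\bff_{i_N}(p_N)\cdots\bff_{i_1}(p_1))^{-1}$, and put
\[
v_j(N+1)=G_0v_j,\qquad v_j(k)=G_0\,\bff_{i_N}(p_N)\cdots\bff_{i_k}(p_k)\,v_j\quad(N\ge k\ge-N).
\]
By the definition of $u_j^\pm$,
\[
u_j^+=C_j^+v_j(N+1),\qquad u_j^-=C_j^-v_j(-N).
\]

\emph{Step 2: a telescoping formula.}
Let $\eta$ be a flag for which all $\tau_j(k):=\eta_j(v_j(k))$ are nonzero. For a position $k$ with $i_k=i$, put
\[
p_k^\eta=\frac{p_k\prod_{j\ne i}\tau_j(k)^{-a_{ij}}}{\tau_i(k^+)\tau_i(k)} .
\]
We have $v_j(k)=v_j(k^+)$ for $j\ne i$. Moreover $v_i\wedge\bff_i(p)v_i=p\,v_i\wedge F_iv_i$, so that $\Omega_i^\eta(v_i(k^+),v_i(k))=p_k\prod_{j\ne i}\tau_j(k)^{-a_{ij}}$. Lemma \ref{flag}(1) now gives, for all $i$ and $k'\ge k$,
\begin{equation}\label{tele}
\Omega_i^\eta(v_i(k'),v_i(k))=\tau_i(k')\tau_i(k)\sum_{k'>l\ge k,\ i_l=i}p_l^\eta .
\end{equation}

\emph{Step 3: induction along the word.}
Let $\eta$ be the family after $r$ steps of (\ref{rec}), and let $\delta_j(k)$ refer to the pair $c_0,c_r$. We claim that $\eta$ is a flag and that each $\tau_j(k)$ is positive of degree $\delta_j(k)$. By (\ref{sigshift}), the claim implies that $p_k^\eta$ is positive of degree $\sigma_k(c_r)$.

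For $r=0$ all $\tau_j(k)$ equal $1$. Assume the claim for $r-1$, and put $i=k_r$. Then
\begin{equation}\label{ends}
\deg\tau_i(N+1)=0,\qquad \deg\tau_i(-N)=\lan\beta_r,\lambda\ran,\qquad \lan h_i,\wt c_{r-1}\ran=-\lan\gamma_r,\lambda\ran .
\end{equation}
If $\kappa_r=+$, then $c_r=\te_i^{\max}c_{r-1}$. By (\ref{tele}), the step (\ref{rec}) multiplies $\tau_i(k)$ by
\[
1+C_i^+\tau_i(N+1)\sum_{l\ge k,\ i_l=i}p_l^\eta .
\]
If $\kappa_r=-$, then $\varepsilon_i(c_{r-1})=0$ and $c_r=\tf_i^{\max}c_{r-1}$. The step multiplies $\tau_i(k)$ by
\[
Q^{\gamma_r}+C_i^-Q^{-\beta_r}\tau_i(-N)\sum_{l<k,\ i_l=i}p^\eta_l .
\]
Both factors are positive. Their first terms have degrees $0$ and $\lan\gamma_r,\lambda\ran$. These are the values of $\sigma_l(c_{r-1})$ at the positions with $i_l=i$ and $l>N$, respectively $l<-N$. By (\ref{ends}), the degrees of the two factors are therefore the numbers in Lemma \ref{shift}(1) and (2) for $c_{r-1}$. The new family is a flag by Lemma \ref{flag}(2). This proves the claim.

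After $L-1$ steps, put $i=k_L$. Formulas (\ref{tele}) and (\ref{ends}) give
\[
\deg\Omega_i^\eta(u_i^+,u_i^-)=\lan\beta_L,\lambda\ran+\varepsilon_i(c_{L-1}).
\]
Since $\varphi_i(c_{L-1})=\varepsilon_i(c_{L-1})-\lan\gamma_L,\lambda\ran$, the proposition follows.
\end{proof}

\subsection{Norms of lifts}

In this subsection $\lambda$ is as in Definition \ref{fam}. Let $U$ be $V$ or $V^\omega$, where $V\in\mathcal V_\lambda$. In case (c) we introduce a variable $z$, and let $F_i$ act on $U$ as $zF_i$ and $E_i$ as $z^{-1}E_i$.

For an operator $g$, let $\|g\|_U$ be the supremum of the degrees of its matrix coefficients. In case (c) the coefficient of each power of $z$ is taken separately. A \emph{unit} is a product of operators $\be_i(a)$, $\bff_i(a)$ with $a\in\mathcal O$ and torus elements of degree $0$. Multiplication by a unit on either side preserves $\|\cdot\|_U$.

Let $g$ be a lift of $c\in\tilde B$. After increasing its size, we can apply Proposition \ref{moves}(1),(2). Since $\varphi_i(c)\ge0$, the elements $\te_i^{\max}c$ and $\tf_i^{\max}c$ have lifts with the same norm as $g$. The torus part of $g$ shows that
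\begin{equation}\label{diag}
\|g\|_U\ge\lan\zeta,\wt c\ran\quad\text{for every weight $\zeta$ of }U .
\end{equation}
We call a weight \emph{regular} if it is nonzero on every real coroot.

\begin{prop}\label{norm}
Let $g$ be a lift of an element $c\in\tilde B$ of weight $\nu=-\lambda$.
\begin{enumerate}
\item[$(1)$] If $c$ is not extremal, then $\|g\|_{V^\omega}>M_V(\lambda)$ for some $V\in\mathcal V_\lambda$.
\item[$(2)$] Suppose that $c$ is extremal, and in case {\rm(c)} that $\lambda$ is regular. Then $\|g\|_{V^\omega}\le M_V(\lambda)$ for all $V\in\mathcal V_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Some $c'=S_{k_r}\cdots S_{k_1}c$ has $\varepsilon_i(c')>0$ and $\varphi_i(c')>0$ for some $i$. Choose $V$ and $\zeta$ by (\ref{sep}) for $\lambda'=-\wt c'$. The weight $-\zeta$ of $V^\omega$ takes a value larger than $M_V(\lambda)$ on the weight of $\te_i^{\max}c'$ or of $\tf_i^{\max}c'$. Apply (\ref{diag}) to that element.

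(2) Put $U=V^\omega$. In cases (a) and (b), we apply operators $S_i$ until the weight is antidominant or dominant. Then all $\varphi_i$ vanish, or all $\varepsilon_i$ vanish. The lift is its torus part multiplied by a unit, on the right or on the left respectively. So its norm is $M_V(\lambda)$.

We turn to case (c). Put $C=\|g\|_U+\|g^{-1}\|_U$. Neither $C$ nor $\|g\|_U$ changes when the size of $g$ is increased.

\emph{Step 1: reduction to the trace.}
Let $\bar g(z)\ne0$ be the coefficient of $T^{\|g\|_U}$ in $g$. By Burnside's theorem, the monomials in the $F_i$ span $\mathrm{End}(U)$. Increase the size of $g$ by sufficiently many factors $\bff_j(a)$. Then for some $n_0$, the coefficient of $z^{n_0}$ in $\operatorname{tr}\bar g$ is a nonzero polynomial in the added parameters $a$. It stays nonzero when more factors are added, as one sees by setting their parameters to zero. So, with $n_0$ fixed, we may assume that $g$ has arbitrarily large size and that
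\begin{equation}\label{trace}
\text{the coefficient of $z^{n_0}$ in $\operatorname{tr}g$ has degree }\|g\|_U .
\end{equation}

\emph{Step 2: one reflection.}
Let $\mathcal B$ be the group of products $\exp(X)\,t$, where $X$ lies in the direct product of the negative root spaces of $\g^L$ over $\KK$. Let $\mathcal B_{\mathcal O}$ be the subgroup where $X$ has coefficients in $\mathcal O$ and $t$ has degree $0$. Write $\chi_i$ for the coefficient of $F_i$ in $X$, and put $\dot s_i=\bff_i(-1)\be_i(1)\bff_i(-1)$. We compute in the minimal parabolic group generated by $\mathcal B$ and $\be_i(\KK)$. This group acts on $U\otimes\KK((z))$, and Lemma \ref{comm} holds in it. The element $\dot s_i$ normalizes the subgroups $\{\chi_i=0\}$ of $\mathcal B$ and of $\mathcal B_{\mathcal O}$.

We claim the following. Let $c'$ be extremal with $\lan h_i,\wt c'\ran<0$, and let $g_1$ be a lift of $c'$ of wide size. If $g_2=Bg_1B^{-1}$ with $B\in\mathcal B_{\mathcal O}$, then there is $u\in\mathcal O$ such that $g_3=\bff_i(u)g_2\bff_i(-u)$ has $\chi_i=0$ and $\dot s_ig_3\dot s_i^{-1}$ is $\mathcal B_{\mathcal O}$-conjugate to a lift of $S_ic'$.

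To see this, take $a$ from Proposition \ref{moves}(3) for $g_1$. The element $g^\circ=\bff_i(a^{-1})g_1\bff_i(-a^{-1})$ has
\[
\chi_i(g^\circ)=\sum_{i_k=i}p_k+a^{-1}(1-t^{-h_i})=0 .
\]
Since $\be_i(a)=\bff_i(a^{-1})\,a^{H_i}\dot s_i\,\bff_i(a^{-1})$, the element $\dot s_ig^\circ\dot s_i^{-1}$ is $\mathcal B_{\mathcal O}$-conjugate to the lift $\be_i(a)g_1\be_i(-a)$ of $S_ic'$. Write $B\,\bff_i(-a^{-1})=\bff_i(-u)B'$ with $u\in\mathcal O$, $B'\in\mathcal B_{\mathcal O}$ and $\chi_i(B')=0$. Then $g_3=B'g^\circ B'^{-1}$, and the claim follows.

\emph{Step 3: triangular form.}
Fix an integer $m>n_0$ and an irrational number $R>m$. Let $\rho$ take the value $1$ on all $h_i$. The real weight $\rho+R\nu$ has positive level, so $w(\rho+R\nu)$ is strictly dominant for some $w\in W$. The positive coroots $\gamma$ with $w\gamma<0$ are those with $\mathrm{ht}(\gamma)+R\lan\gamma,\nu\ran<0$. They all have $\lan\gamma,\nu\ran<0$, and they include every positive $\gamma$ with $\lan\gamma,\nu\ran<0$ and $\mathrm{ht}(\gamma)<m$.

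Choose a reduced expression $w=s_{k_l}\cdots s_{k_1}$, and put $w_r=s_{k_r}\cdots s_{k_1}$. Take $g$ as in (\ref{trace}), of size wide for all $S_{k_r}\cdots S_{k_1}c$. Starting from $g$, apply Step 2 for $i=k_1,\dots,k_l$. Let $\Delta_+$ be the set of positive roots of $\g^L$. After $r$ steps, $X$ involves only roots $-\gamma$ with $\gamma\in\Delta_+\cap w_r\Delta_+$. Indeed, this set is closed under sums that are roots and contains $h_{k_{r+1}}$, and $s_{k_{r+1}}$ maps its other elements into $\Delta_+\cap w_{r+1}\Delta_+$.

Finally, conjugate back by $(\dot s_{k_l}\cdots\dot s_{k_1})^{-1}$. We find that $g$ is conjugate by a unit to an operator $\tilde g=\exp(X)\,t$, where $t$ has degree $\nu$ and $X$ involves only roots $-\gamma$ with $\gamma>0$ and $w\gamma>0$.

A root vector for $-\gamma$ acts with the factor $z^{\mathrm{ht}(\gamma)}$. So modulo $z^m$, only the roots with $\lan\gamma,\nu\ran\ge0$ contribute. Since $\nu$ is regular, those with $\lan\gamma,\nu\ran=0$ are imaginary. Their root spaces commute with each other and with the $H_i$. The other root spaces strictly lower the pairing of a weight with $\nu$. Hence all these root spaces and the $H_i$ span a solvable subalgebra of $\mathrm{End}(U)$. By Lie's theorem, $\tilde g$ is triangular modulo $z^m$ in some basis of $U$. Its diagonal entries are $t^\zeta f(z)$, where $\zeta$ is a weight of $U$ and $f=1+\sum_{0<n<m}f_nz^n$. All coefficients of $f$ and of $f^{-1}\bmod z^m$ have degree at most $C$.

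\emph{Step 4: the estimate.}
Let $\theta=\max_{0<n<m}(\deg f_n)/n$, and suppose that $\theta>0$. Substitute $T^{-\theta}z$ for $z$, and reduce modulo the maximal ideal of $\mathcal O$. Then $f$ and $f^{-1}\bmod z^m$ become complex polynomials of degree at most $C/\theta$. The first is nonconstant, and their product is $1$ modulo $z^m$. This forces $2C/\theta\ge m$. So $\theta\le2C/m$ in all cases.

Since $\operatorname{tr}g=\operatorname{tr}\tilde g$, property (\ref{trace}) gives
\[
\|g\|_U\le M_V(\lambda)+2Cn_0/m .
\]
The numbers $\|g\|_U$, $C$ and $n_0$ do not depend on $m$. Letting $m\to\infty$ proves (2).
\end{proof}

\section{Proof}

\subsection{Proof of Proposition \ref{binf}}

Let $x\in\ZZ^\infty$ and $x'=\te_{j_l}^{\max}\cdots\te_{j_1}^{\max}x$. Take a lift $g$ of $x$ with generic leading coefficients, and generic positive real numbers $Y_r$. By Proposition \ref{moves}(1),
\[
\deg\xi_j\big(\be_{j_l}(Y_l)\cdots\be_{j_1}(Y_1)\,g\,v_j\big)=\lan\Lambda_j^\vee,\wt x'\ran .
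\]
Expand the left side in the parameters. Every monomial comes from a trail $\pi=(\Lambda_j^\vee,(c_k))$ supported on positive positions, and its degree is $-\sum_{k\ge1}d_k(\pi)x_k$ by (\ref{trailform}). Since $V_j$ is irreducible, every such trail occurs for a suitable word and a large enough lift. So the inequalities with $r=1$ hold if and only if $\wt x'\in-\sum_j\ZZ_{\ge0}\alpha_j$ for all words $(j_1,\dots,j_l)$. The inequalities for a general $r$ say the same about the tail $(x_k)_{k\ge r}$.

If $x\in{\rm Im}(\Psi_{\iota^+})$, then by Theorem \ref{emb} each tail is in the image of $B(\infty)$ for the shifted sequence. Hence the inequalities hold.

Conversely, assume the inequalities. The weights of the $x'$ are bounded above, so some $x'$ has $\varepsilon_i(x')=0$ for all $i$. Suppose that $x'$ is not the zero sequence, and let $r$ be its largest nonzero position. Then $x'_r=\sigma_r^+(x')<0$. By Lemma \ref{shift}(1), the same operators $\te_i^{\max}$ take $(x_k)_{k\ge r}$ to $(x'_k)_{k\ge r}$. The weight of the latter is a positive multiple of $\alpha_{i_r}$, which is a contradiction. So $x'$ is the zero sequence, and $x\in{\rm Im}(\Psi_{\iota^+})$. \qed

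\subsection{Proof of Theorem \ref{main1} and Corollary \ref{add}}

Let $x=\Psi^{(\lambda)}_\iota(b)\in\Sigma_\iota$. In Proposition \ref{key}, admissibility implies that the right side is the smaller of $\varepsilon_{k_L}(c_{L-1})$ and $\varphi_{k_L}(c_{L-1})$. It is nonnegative, and it vanishes exactly when $S_{k_L}c_{L-1}$ is defined.

If $b^*$ is extremal, all the inequalities therefore hold for large $N$. They hold for every $N$ by (\ref{nest}).

Conversely, suppose that the inequalities hold for one admissible choice of signs for each word. Induction on $L$, using Proposition \ref{key}, shows that $S_{k_L}\cdots S_{k_1}b^*$ is defined for every word. Hence $b\in B(\lambda)$. This proves the theorem.

The functions $\ell_M$ are linear in $(x,\lambda)$, and $\Sigma_\iota$ is defined by homogeneous linear inequalities. The weights $\lambda$ and $m\lambda$ have the same admissible signed words. In part (2) of the corollary, every word has a choice of signs that is admissible for $\lambda$, $\mu$ and $\lambda+\mu$ at once. Both parts follow. \qed

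\subsection{Proof of Theorem \ref{main2}}

Let $x=\Psi_\iota^{(\lambda)}(b)\in\Sigma_\iota$. Let $g$ be a lift of $x$ with generic leading coefficients, of size $N$ wide for $b$ and $b^*$. Expanding its matrix coefficients and using (\ref{trailform}), we get
\begin{equation}\label{normtrail}
\|g\|_V=\sup_\pi\Big(\lan\zeta_1(\pi),\lambda\ran-\sum_kd_k(\pi)x_k\Big),
\end{equation}
where $\pi$ runs over the trails in $V$ supported in $[-N,N]$.

By (\ref{sig}) we can write $g=g^+\,t\,(g^-)^{\rm rev}$. Here $g^\pm$ is a lift of $x^\pm$, the torus element $t$ has degree $\lambda$, and ${\rm rev}$ is the reversal. Apply Proposition \ref{twist} to $g^+$ and $g^-$. A lift of the zero sequence is a unit. So, up to units on both sides, $g$ equals
\[
\be_{i_N}(R_N^+)\cdots\be_{i_1}(R^+_1)\;t\;\be_{i_{-1}}(R_1^-)\cdots\be_{i_{-N}}(R^-_N).
\]
Regarded as an operator on $V^\omega$, this is
\[
g_*=\bff_{i_N}(R_N^+)\cdots\bff_{i_1}(R^+_1)\;t^{-1}\;\bff_{i_{-1}}(R_1^-)\cdots\bff_{i_{-N}}(R^-_N),
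\]
with $z$ replaced by $z^{-1}$ in case (c). Moving $t^{-1}$ to the right and using (\ref{sig}) shows that $g_*$ is a lift of $b^*$. Thus $\|g\|_V=\|g_*\|_{V^\omega}$.

If $x$ satisfies the inequalities of the theorem, then $b^*$ is extremal by (\ref{normtrail}) and Proposition \ref{norm}(1). The converse follows from Proposition \ref{norm}(2) by letting $N$ grow, except when $\lambda$ is a non-regular weight in case (c).

In that case, choose a regular weight $\mu\in P$ of level zero that lies with $\lambda$ in a common closed chamber of the finite Weyl group. Let $x\in\Sigma_\iota[\lambda]$. The zero sequence lies in $\Sigma_\iota[\mu]$, so Corollary \ref{add} gives $mx\in\Sigma_\iota[m\lambda+\mu]$ for all $m\ge1$. The weight $m\lambda+\mu$ is regular. Hence every trail $\pi$ in an evaluation module $V$ satisfies
\[
m\sum_kd_k(\pi)x_k+M_V(m\lambda+\mu)-\lan\zeta_1(\pi),m\lambda+\mu\ran\ge0 .
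\]
Dividing by $m$ and letting $m\to\infty$ gives the inequality for $\lambda$. \qed

\subsection{Proof of Theorem \ref{main3}}

By \cite{K2}, the crystal $B(\Lambda)\otimes B(-\Lambda')$ is a union of connected components of $\tilde B$. It consists of the elements $c=c_1\otimes t_{\Lambda-\Lambda'}\otimes c_2$ with
\[
\varepsilon_i(c_1^*)\le\lan h_i,\Lambda\ran,\qquad\varphi_i(c_2^*)\le\lan h_i,\Lambda'\ran\qquad(i\in I).
\]
An element $c\in\tilde B$ is extremal of weight $\nu$ if and only if $c^*\in B(-\nu)$. In that case put $x=\Psi_\iota^{(-\nu)}(c^*)$. The middle factor of $c$ is $t_{\Lambda-\Lambda'}$ if and only if $\wt x=\Lambda'-\Lambda$. Finally,
\[
\varepsilon_i(c_1^*)=\max_{k\ge1,\ i_k=i}\sigma_k^+(x^+),\qquad \varphi_i(c_2^*)=\max_{k\ge1,\ i_{-k}=i}\sigma_k^-(x^-).
\]
So $c\mapsto x$ is the required bijection. \qed

\end{document}
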